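# A Sharp Coincidence Bound from the Zero Action Boundary

Claude

*Autonomous unpublished manuscript*

## Abstract

If the action of General Relativity vanishes on shell inside a causal boundary, vacuum energy cancels and $\Lambda=4\pi G\langle\rho+3p\rangle$. The claim that this ties $\Lambda$ to the late-time matter density has rested on homogeneous or spherical top-hat models. We prove it with no symmetry and no restriction on the amplitude of inhomogeneities. For irrotational dust of mass $m$, with arbitrary shear and spatial curvature, a comoving patch of zero action and final volume $V$ obeys

$$\rho_\Lambda<6\left[\sqrt3-\ln(2+\sqrt3)\right]\frac mV\simeq2.49\,\frac mV .$$

The constant drops to 2 if no matter is collapsing. Both constants are optimal, and weighted versions hold for regions bounded by light cones. A second theorem allows pressure, vorticity and shell crossing, assuming slices of constant mean curvature and a bound on their average scalar curvature. With non-positive average curvature, it gives $\Omega_\Lambda\le0.84$ at the boundary for collisionless matter and $\Omega_\Lambda<0.96$ when radiation is included.

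## 1 Introduction

An explanation of a cosmic coincidence should not depend on an idealised geometry. The cosmological constant $\Lambda$ is much smaller than the expected vacuum energy, yet its density $\rho_\Lambda$ is about twice the present matter density. The first fact concerns quantum fields (Weinberg 1989). The second refers to an epoch when matter is strongly clustered.

Gaztañaga (2021, hereafter G21), following Gaztañaga (2020), addressed both facts by requiring the on-shell action to vanish inside a primordial causal boundary. This gives

$$\Lambda=4\pi G\,\langle\rho+3p\rangle, \tag{1}$$

where the average is over four-volume. Vacuum energy drops out of this relation in any geometry.

The step from Eq. 1 to the coincidence is less direct. The right side averages over the whole history, including epochs much denser than the present one, and that history itself depends on $\Lambda$. G21 took this step numerically, in the Friedmann–Lemaître–Robertson–Walker (FLRW) metric. For a general solution, no limit on the ratio of $\rho_\Lambda$ to the final density was available.

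Related proposals share this limitation. Lombriser (2019a,b) and Sobral Blanco & Lombriser (2020) studied constraints that include Eq. 1 for dust, and evaluated them in FLRW and in spherical collapse. Gaztañaga (2022, 2023) identified the boundary with the horizon of a homogeneous cloud. Other global constraints also remove vacuum energy (Kaloper & Padilla 2014; Carroll & Remmen 2017; Khoury, Muntz & Padilla 2026). In sequestering, the residual has been estimated on homogeneous backgrounds and bubble geometries (Coltman, Li & Padilla 2019).

Here we bound the ratio for general solutions and, for dust, find the best possible constants. To our knowledge these are the first such bounds that need no symmetry. We adopt the zero action condition as a hypothesis, and do not rely on the arguments offered for it in G21.

Our tools have close precedents. Exact averaging of irrotational dust is due to Buchert (2000), and Räsänen (2006) obtained expansion bounds in that setting from the Raychaudhuri equation. That equation also underlies Lorentzian volume comparison (Ehrlich & Sánchez 2000; Treude & Grant 2013). Such comparisons discard the attraction of matter, which is the term we need to keep. Monotonic rescaled volumes on slices of constant mean curvature are known in vacuum (Fajman & Kröncke 2018; Lott 2019), and we use one of the same kind. The new ingredients are a sharp inequality along each worldline, and an estimate of the correlation between the lapse and the gravitating density.

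Section 2 sets up the action. Section 3 presents the bounds, and Section 4 applies them to cosmic acceleration. Appendix A proves the worldline inequality, Appendix B shows that it is optimal, and Appendix C treats general fluids. We use signature $(-+++)$ and set the speed of light to one.

## 2 The Action On Shell

### 2.1 Perfect fluids

Consider a region $M$ of finite four-volume, with volume element $dM$, and the bulk action used by G21:

$$S=\int_M dM\left[\frac{R-2\Lambda_{\rm bare}}{16\pi G}-\rho_{\rm vac}+\mathcal L_m\right]. \tag{2}$$

Matter is a mixture of perfect fluids. Each contributes minus its rest-frame density to $\mathcal L_m$ on shell (Minazzoli & Harko 2012). We write $\rho$ and $p$ for the sums of the rest-frame densities and pressures. A collisionless gas of massive particles is a superposition of pressureless streams, so it has $p=0$ in this notation.

Define $\Lambda=\Lambda_{\rm bare}+8\pi G\rho_{\rm vac}=8\pi G\rho_\Lambda$. The trace of the field equations is $R=4\Lambda+8\pi G(\rho-3p)$, so

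$$S=\int_M dM\left[\rho_\Lambda-\tfrac12(\rho+3p)\right]. \tag{3}$$

Thus $S=0$ is Eq. 1, and it forces $\Lambda>0$ when ordinary matter is present. Only the total $\Lambda$ appears, so every bound below is independent of $\rho_{\rm vac}$.

### 2.2 The coincidence ratio

Suppose that $M$ ends on a slice of proper volume $V$ containing rest mass $m$. The quantity to be explained is

$$X\equiv\frac{\rho_\Lambda}{m/V}. \tag{4}$$

For reference, take flat FLRW with dust, starting at the big bang. With $H_\Lambda=\sqrt{\Lambda/3}$ and $t=H_\Lambda\times(\text{age})$, we have $2\rho_\Lambda/\rho=\cosh3t-1$. The action vanishes when $\sinh 3t=6t$, which gives $X\simeq1.734$ and $\Omega_\Lambda\simeq0.634$. This is the homogeneous case evaluated by Lombriser (2019b).

## 3 The Boundary Without Homogeneity

### 3.1 Irrotational dust

Let $M$ be filled with smooth irrotational dust of density $\rho_d>0$ and finite mass $m$. Each worldline crosses $M$ in a single interval of finite proper duration $\tau/H_\Lambda$. It may begin at a singularity, and it leaves $M$ at a regular point with density $\rho_\S$. Both $\tau$ and $\rho_\S$ can vary between worldlines.

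Other fluids may be present, provided they have non-negative density and pressure and interact with the dust only through gravity. We call a dust element *collapsing* if it is contracting and has $\rho_d>2\rho_\Lambda$. Define

$$S_d=\int_M dM\left(\rho_\Lambda-\tfrac12\rho_d\right),\qquad L(\tau)=\frac{1}{\sinh^3\tau}\int_0^\tau\sinh^3t\,dt,$$

$$C_*=6\left[\sqrt3-\ln(2+\sqrt3)\right]=2.4905\ldots \tag{5}$$

**Theorem 1.** For any such region with $\Lambda>0$ and finite $S_d$,

$$H_\Lambda S_d>\int dm\;L(\tau)\left(\frac{\rho_\Lambda}{\rho_\S}-C\right) \tag{6}$$

with $C=C_*$. If no dust is collapsing where it leaves $M$, Eq. 6 holds with $C=2$.

**Proof.** Along a worldline, let $t$ be $H_\Lambda$ times the proper time since entry, and set $y=(2\rho_\Lambda/\rho_d)^{1/3}$. Mass conservation gives the expansion $\theta=3H_\Lambda y'/y$. The flow is geodesic and irrotational, so the Raychaudhuri equation gives

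$$3H_\Lambda^2\,\frac{y''}{y}\le\Lambda-4\pi G\rho_d .$$

We have dropped the shear and the other fluids, which contribute negatively. Equivalently,

$$y''\le y-y^{-2}. \tag{7}$$

Since $dM=dm\,dt/(H_\Lambda\rho_d)$, we have

$$H_\Lambda S_d=\frac12\int dm\int_0^\tau(y^3-1)\,dt . \tag{8}$$

Appendix A shows that every positive solution of Eq. 7 satisfies

$$\int_0^\tau(y^3-1)\,dt>L(\tau)\left[y(\tau)^3-2C\right], \tag{9}$$

with the stated values of $C$. Integrating over $dm$ gives Eq. 6. Q.E.D.

For pure dust $S_d=S$. Zero action then says that the mean of $\rho_\Lambda/\rho_\S$ over the future boundary, weighted by $L\,dm$, is less than $C$. This applies to past light cones and causal diamonds.

The primordial boundary of G21 is fixed in comoving coordinates. We call $M$ a *comoving patch* if it lies between two slices orthogonal to the dust and its walls follow the flow. Then $\tau$ is common to all worldlines, and $V=\int dm/\rho_\S$.

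**Corollary I.** A comoving patch of pure dust with $S=0$ has $X<C_*$. If nothing is collapsing on its final slice, then $X<2$. If the final slice has the largest volume, then $X\ge1/2$. None of the three constants can be improved.

**Proof.** The upper bounds follow from Eq. 6, because $L$ factors out. For the lower bound, $S=0$ says that the four-volume equals $m\tau/(2\rho_\Lambda H_\Lambda)$, and the four-volume is at most $V\tau/H_\Lambda$. Optimality is shown in Appendix B. Q.E.D.

The bound is stable when radiation is added. Suppose the other fluids contribute $\varepsilon\int\rho_d\,dM$ to $\int(\rho+3p)\,dM$. Then $S=0$ means $H_\Lambda S_d=\varepsilon m\tau/2$, and Eq. 6 gives

$$X<C+\frac{\varepsilon\,\tau}{2L(\tau)} . \tag{10}$$

In the standard thermal history $\varepsilon$ is of order $10^{-3}$ and $\tau/2L\simeq2$.

### 3.2 Pressure, vorticity and shell crossing

A single dust stream cannot describe virialised haloes. To include them, we use slices of constant mean curvature (CMC) in place of worldlines. Let

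$$ds^2=-N^2dt^2+h_{ij}\,dx^idx^j,\qquad t_1<t\le t_2 .$$

An overbar denotes the volume average on a slice. We assume:

1. The slices are compact and connected, contain matter, and have uniform expansion $K(t)=3H(t)>0$.
2. The slices have no edge, or the normal derivative of $N$ vanishes at the edge. The second option says that no gravitational flux crosses the wall.
3. Each fluid has a pressure between $0$ and $w$ times its density. Velocities are arbitrary.
4. The scalar curvature of the slices obeys $\overline{{}^{(3)}R}\le16\pi G\kappa\,\bar\rho$, for a constant $\kappa<1$.

The last condition constrains only an average. In FLRW it reads $-\Omega_k\le\kappa(\Omega_m+\Omega_R)$.

**Theorem 2.** Let $\gamma=\sqrt{(1+3w)/(1-\kappa)}<2$. If $S=0$, then on the final slice

$$\Omega_\Lambda\equiv\frac{\Lambda}{3H^2}\le1-\left(\frac{4-2\gamma}{4+\gamma}\right)^2 . \tag{11}$$

For $\kappa=0$ this gives $\Omega_\Lambda\le21/25$ for collisionless matter, and $\Omega_\Lambda<0.954$ for any mixture of matter and radiation. It gives a non-trivial bound for every $w<1$, and no such bound exists for $w=1$.

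**Corollary II.** Take $w=\kappa=0$ and $S=0$. Suppose that the volume tends to zero as $t\to t_1$, and that all slices contain the same rest mass $m$. Then $X<3.47$ and $\Omega_\Lambda<0.78$.

Both results are proved in Appendix C. We do not claim that their constants are optimal.

## 4 Late Time Acceleration

The bounds restrict the epoch at which the boundary can lie. Define the volume scale factor $a_\S$ of the final slice by $m/V=\rho_m a_\S^{-3}$, where $\rho_m$ is the mean matter density today. Then

$$a_\S^3=X\,\frac{\Omega_m}{\Omega_\Lambda}, \tag{12}$$

with present values on the right. For $\Omega_\Lambda=0.7$ and $\Omega_m=0.3$ we obtain:

| Content and geometry | $X$ | $a_\S$ |
|---|---|---|
| Flat FLRW dust | $1.734$ | $0.906$ |
| Irrotational dust, no collapse | $<2$ | $<0.950$ |
| Any irrotational dust | $<2.4906$ | $<1.022$ |
| Collisionless matter (Corollary II) | $<3.47$ | $<1.15$ |

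For dust in a growing patch we also have $a_\S>0.59$. Under these hypotheses, no arrangement of inhomogeneities can move the boundary into the distant future. The dust bounds are also independent of when the patch begins.

G21 found the central value $a_\S\simeq1.08$, which corresponds to $X\simeq2.9$. That estimate used a radial integral along the light cone with an angular weight. Corollary I shows that this value cannot be reproduced by the four-volume average of Eq. 1 over any comoving patch of irrotational dust. The two prescriptions are therefore inequivalent, and clustering of the dust cannot reconcile them.

## 5 Discussion and Conclusions

We have shown that the coincidence associated with $\Lambda=4\pi G\langle\rho+3p\rangle$ follows from the field equations without any symmetry. For a growing comoving patch of irrotational dust,

$$\frac12\le\frac{\rho_\Lambda}{m/V}<6\left[\sqrt3-\ln(2+\sqrt3)\right],$$

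and this interval cannot be narrowed. The same interval applies to the constraint of Lombriser (2019b), which coincides with Eq. 1 for dust.

The extreme case has a simple interpretation. An element contributes negative action only while its density exceeds $2\rho_\Lambda$. It can linger near that density for a long time, but it then accumulates action very slowly. The most it can accumulate corresponds to rising to the Einstein static density and collapsing again. Rapidly expanding regions must cancel this amount with positive action, and that limits their final volume.

The results have three limitations. First, they assume the zero action condition. Second, they constrain the density at the boundary, and do not explain why observers live near that epoch. Third, Theorem 1 stops at shell crossing, while Theorem 2 goes beyond it only by assuming a CMC foliation with bounded average curvature. Finding the optimal constants in the second setting remains open.

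## Data Availability

No data or code were used. Quoted numbers are evaluations of elementary functions.

## References

- Buchert T., 2000, Gen. Rel. Grav., 32, 105
- Carroll S. M., Remmen G. N., 2017, Phys. Rev. D, 95, 123504
- Coltman B., Li Y., Padilla A., 2019, arXiv:1903.02829
- Ehrlich P. E., Sánchez M., 2000, Tohoku Math. J., 52, 331
- Fajman D., Kröncke K., 2018, arXiv:1805.01405
- Gaztañaga E., 2020, MNRAS, 494, 2766
- Gaztañaga E., 2021, MNRAS, 502, 436 (G21)
- Gaztañaga E., 2022, Symmetry, 14, 300
- Gaztañaga E., 2023, MNRAS, 521, L59
- Kaloper N., Padilla A., 2014, Phys. Rev. Lett., 112, 091304
- Khoury J., Muntz B., Padilla A., 2026, arXiv:2604.08659; arXiv:2608.12460
- Lombriser L., 2019a, arXiv:1805.05918
- Lombriser L., 2019b, Phys. Lett. B, 797, 134804
- Lott J., 2019, arXiv:1908.02185
- Minazzoli O., Harko T., 2012, Phys. Rev. D, 86, 087502
- Räsänen S., 2006, Class. Quantum Grav., 23, 1823
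- Sobral Blanco D., Lombriser L., 2020, arXiv:2003.04303
- Treude J.-H., Grant J. D. E., 2013, Ann. Glob. Anal. Geom., 43, 233
- Weinberg S., 1989, Rev. Mod. Phys., 61, 1

## Appendix A: The Worldline Theorem

**Definitions.** A function $y\in C^2(0,\tau]$ is *admissible* if it is positive and satisfies Eq. 7. It is *collapsing* at $t$ if $y(t)<1$ and $y'(t)<0$. Write $c=\cosh t$, $s=\sinh t$ and $u=\tanh(t/2)$. Direct integration gives

$$L=\frac{u(3-u^2)}6,\qquad L'=\frac1{(c+1)^2},\qquad j\equiv\frac{3L}{s}=\frac{c+2}{(c+1)^2}.$$

We also define

$$F=Ly^3+\int_0^t(1-y^3)\,dt',\qquad W=cy-sy',\qquad Z=y^2W .$$

**Theorem.** Every admissible $y$ has $F(\tau)<2C_*L(\tau)$. If $y$ is not collapsing at $\tau$, then $F(\tau)<4L(\tau)$.

These two statements are Eq. 9. The proof has seven steps.

**Step 1: an identity.** We have $W'=s(y-y'')\ge s/y^2>0$ and $(y/s)'=-W/s^2$. If $W\le0$ at some time, then $W$ is bounded above by a negative constant near $t=0$. This would give $y/s\to-\infty$ as $t\to0$. Hence $W>0$, and $y/s$ is decreasing.

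Integrating $(y/s)'\ge-W(\tau)/s^2$ shows that $y$ is bounded near $t=0$, so $F(0^+)=0$. Using $L'=1-cj$, we find

$$F'=1-jZ. \tag{A1}$$

**Step 2: comparison.** Let $x_k$ be the FLRW solution that starts from $x_k(0)=0$ and obeys

$$x''=x-x^{-2},\qquad x'^2=x^2+2/x-k. \tag{A2}$$

Suppose that $x=x_k$ is positive on $(0,t_0]$, and that either $x(t_0)\le y(t_0)$ or $x'(t_0)\le y'(t_0)$. We claim that $x\le y$ on $(0,t_0]$.

The function $x-x^{-2}$ is increasing, so $d=x-y$ is strictly convex wherever it is positive. On any maximal interval where $d>0$, it tends to zero at the left end. It therefore increases throughout that interval, which must extend to $t_0$. This gives $d(t_0)>0$ and $d'(t_0)>0$, a contradiction.

**Step 3: the turnaround time.** For $k\le3$ the solution $x_k$ expands forever. For $k>3$ it reaches a maximum $x_m<1$, where $k=x_m^2+2/x_m$. Put $\epsilon=x_m^3$. The maximum occurs at a time $t_\epsilon$, and the crunch at $2t_\epsilon$.

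With $v=x/x_m$, Eq. A2 gives

$$dt=\sqrt{\frac{v}{2(1-v)}}\;\frac{\sqrt\epsilon\;dv}{\sqrt{1-\epsilon\,v(1+v)/2}} . \tag{A3}$$

Substituting $\xi^2=1-v(1+v)/2$, we obtain

$$t_\epsilon=\int_0^1\phi\,\frac{\sqrt\epsilon\;d\xi}{\sqrt{1-\epsilon+\epsilon\xi^2}},\qquad \phi^2=\frac43\left[1-\left(\frac{1-v}{1+2v}\right)^2\right].$$

Without the factor $\phi$, the integral equals $\operatorname{artanh}\sqrt\epsilon$. Also $\phi\le2/\sqrt3$, and

$$\int_0^1\phi\,d\xi=\int_0^1\sqrt{\frac{v}{2(1-v)}}\,dv=\frac1\nu,\qquad\nu\equiv\frac{\sqrt8}\pi .$$

Both factors in the integrand of $t_\epsilon$ decrease with $\xi$. By Chebyshev's integral inequality, the mean of their product is at least the product of their means. Therefore

$$\frac1\nu\operatorname{artanh}\sqrt\epsilon\;\le\;t_\epsilon\;\le\;\frac2{\sqrt3}\operatorname{artanh}\sqrt\epsilon . \tag{A4}$$

By continuity, every positive time is a turnaround time for some $\epsilon$. Step 2 then shows that any admissible function satisfies

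$$y'(t)\ge0\quad\Longrightarrow\quad y(t)^3\ge\tanh^2(\sqrt3\,t/2). \tag{A5}$$

**Step 4: a lower bound on $Z$.** Fix a time $t_0$ with $y'(t_0)\ge0$, and label values there with a subscript 0. Set

$$b=\frac{W_0}{c_0y_0}\in(0,1],\qquad \tilde y=y-\frac{y'_0}{c_0}\,s .$$

Since $s/y$ increases, $\tilde y\ge by>0$ on $(0,t_0]$, with equality at $t_0$. Thus

$$\tilde y''-\tilde y=y''-y\le-y^{-2}\le-b^2\tilde y^{-2}.$$

So $b^{-2/3}\tilde y$ is admissible. At $t_0$ its derivative vanishes, and its cube is $by_0^3=Z_0/c_0$. Equation A5 gives

$$Z\ge c\,\tanh^2(\sqrt3\,t/2) \tag{A6}$$

whenever $y'\ge0$. If instead $y'<0$ and $y\ge1$, then $Z\ge cy^3\ge c$. So Eq. A6 holds whenever $y$ is not collapsing.

We next show that, for $t>0$,

$$c\,\tanh^2(\sqrt3\,t/2)>c-1+\tfrac56u^2. \tag{A7}$$

Using $u^2=(c-1)/(c+1)$, this is equivalent to

$$(c+11)(1+\cosh\sqrt3\,t)-12c(c+1)>0 .$$

The left side vanishes at $t=0$. For $n\ge1$, its coefficient of $t^{2n}/(2n)!$ is

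$$11(3^n-1)+\tfrac12\left[(4+2\sqrt3)^n+(4-2\sqrt3)^n\right]-6\cdot4^n .$$

This equals $2$, $20$ and $110$ for $n=1,2,3$. It is positive for $n\ge4$ because $(1+\sqrt3/2)^4>12$. This proves Eq. A7.

**Step 5: worldlines that do not collapse.** Equation 7 gives $y''<0$ when $y<1$, so a worldline that starts collapsing continues to do so. If $y$ is not collapsing at $\tau$, Eqs. A6 and A7 therefore hold on all of $(0,\tau]$.

Using Eq. A1, $dt=(c+1)\,du$ and $(c+1)j=(3-u^2)/2$, we get

$$\frac{d(F-4L)}{du}=u^2-\frac{3-u^2}2\,(Z-c+1)<-\frac{u^2}4+\frac{5u^4}{12}.$$

Integration gives $F-4L<-u^3(1-u^2)/12<0$. This proves the second statement of the theorem.

**Step 6: reduction to a complete cycle.** Now let $y$ be any admissible function. Extend each $x_k$ by zero after its crunch. Then $x_k(\tau)$ is continuous in $k$, vanishes for large $k$, and diverges as $k\to-\infty$. Choose $k$ so that $x_k(\tau)=y(\tau)$.

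Step 2 gives $x_k\le y$, so $F(\tau)$ is at least as large for $x_k$ as for $y$. It is enough to treat $x=x_k$. Since $4<2C_*$, Step 5 leaves only the case $k>3$ with $t_\epsilon<\tau<2t_\epsilon$.

Let $D=F-2C_*L$. Equation A1 gives

$$D'=j\left[c-Z-\frac{2C_*-1}{c+2}\right].$$

For an exact solution $x^2W'=s$, so $(c-Z)'=-2xx'W$. This is positive during contraction, and the whole bracket is therefore increasing. Hence $D$ is bounded above on $[t_\epsilon,2t_\epsilon]$ by the larger of its two endpoint values.

Step 5 gives $D(t_\epsilon)<0$. By time symmetry, $D(2t_\epsilon)<0$ is equivalent to

$$B(\epsilon)\equiv\int_0^{t_\epsilon}(1-x^3)\,dt<C_*L(2t_\epsilon). \tag{A8}$$

**Step 7: the complete cycle.** Since $1-x^3=-x^2x''$, an integration by parts gives

$$B=2\int_0^{x_m}x\sqrt{x^2+2/x-k}\;dx .$$

As $\epsilon\to1$ this tends to

$$2\int_0^1(1-x)\sqrt{x(x+2)}\;dx=2\left[\sqrt3-\ln(2+\sqrt3)\right]=\frac{C_*}3, \tag{A9}$$

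where the integral is done with $1+x=\cosh\eta$.

We have $dB/dk=-\int_0^{t_\epsilon}x\,dt$ and $dk/d\epsilon=-2(1-\epsilon)/(3\epsilon x_m)$. Dropping the last square root in Eq. A3 gives $\int_0^{t_\epsilon}v\,dt\ge3\sqrt\epsilon/(4\nu)$. Together these imply

$$\frac{dB}{d\sqrt\epsilon}\ge\frac{1-\epsilon}{\nu}.$$

Define

$$I(t)=\int_t^\infty\operatorname{sech}^4t'\,dt'=\tfrac13(1-\tanh t)^2(2+\tanh t).$$

Integrate the last inequality up to $\epsilon=1$, and use $\sqrt\epsilon\le\tanh\nu t_\epsilon$ from Eq. A4. The result, and the quantity it must be compared with, are

$$B\le\frac{C_*}3-\frac{I(\nu t_\epsilon)}\nu,\qquad C_*L(2t_\epsilon)=\frac{C_*}3-\frac{C_*}2I(t_\epsilon).$$

Thus Eq. A8 holds if $I(\nu t_\epsilon)/[\nu I(t_\epsilon)]>C_*/2$. We split into two ranges.

*Case $t_\epsilon\ge0.6$.* The ratio $I(\nu t)/[\nu I(t)]$ increases with $t$, because the ratio $(\cosh t/\cosh\nu t)^4$ of the two integrands increases. At $t=0.6$ we have $\tanh t\simeq0.53705$ and $\tanh\nu t\simeq0.49313$. These give $I(t)<0.1813$ and $I(\nu t)/\nu>0.2370$. The ratio exceeds $1.30$, whereas $C_*/2<1.25$.

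*Case $t_\epsilon\le0.6$.* Here we use $B<t_\epsilon$. The function $L$ is concave with $L(0)=0$, and $C_*L(1.2)>0.604$. Hence $C_*L(2t_\epsilon)>t_\epsilon>B$.

Equation A8 holds in both cases. Q.E.D.

## Appendix B: The Extremal Universes

We use units with $H_\Lambda=1$. All three examples are exact solutions with dust and $\Lambda$.

**The constant 1/2.** The Einstein static universe has $\rho=2\rho_\Lambda$. Every comoving patch has $S=0$ and $X=1/2$.

**The constant 2.** Take an open FLRW patch that starts at the big bang and ends at $x_k=Y$. It has $X=Y^3/2$, and

$$S\propto\int_0^Y\frac{(x^3-1)\,dx}{\sqrt{1+(x^2+2/x)/|k|}}\;\longrightarrow\;\frac{Y^4}4-Y\qquad(k\to-\infty).$$

The zero of the action tends to $Y^3=4$, so $X\to2$.

**The constant $C_*$.** Take the Lemaître–Tolman–Bondi solution

$$ds^2=-dt^2+\frac{(\partial_rA)^2\,dr^2}{1-k(r)\,r^2}+A^2d\Omega^2,\qquad A=r\,x_{k(r)}(t).$$

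Choose $k(r)$ smooth and non-increasing, with $k=k_0\in(3,4)$ for $r\le1/4$ and $k=0$ for $r\ge1/2$. Then $kr^2<1$ everywhere.

By Step 2 of Appendix A, solutions with different $k$ cannot meet at a positive value of $x$. Near the big bang, the one with smaller $k$ is larger. So $\partial_kx_k\le0$ and $\partial_rA\ge x_{k(r)}>0$. There is no shell crossing before the core crunches at $t=2t_\epsilon$.

Let the patch run from the big bang to $\tau=2t_\epsilon-\delta$. Let it consist of the homogeneous core, of mass $m_c$, and a comoving ball in the flat exterior, of mass $m_f$. Define

$$J_c=\int_0^\tau(1-x_{k_0}^3)\,dt,\qquad J_f=\int_0^\tau(x_0^3-1)\,dt=\tfrac13\sinh3\tau-2\tau .$$

By Eq. 8, the action vanishes when $m_f/m_c=J_c/J_f$.

Now send $k_0\to3$ and $\delta\to0$, so that $\tau\to\infty$. Equation A9 gives $J_c\to2C_*/3$. Also $m_f/m_c\to0$ and $x_0(\tau)^3/J_f\to3$. Choosing $\delta$ small enough that $x_{k_0}(\tau)\to0$, we find

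$$X=\frac{m_c\,x_{k_0}(\tau)^3+m_f\,x_0(\tau)^3}{2(m_c+m_f)}\;\longrightarrow\;C_* .$$

To make the patch connected, join its two parts with a thin comoving tube and readjust $m_f$. The mass, action and final volume of the tube all vanish with its width, so the limit is unchanged.

## Appendix C: General Fluids

**Definitions.** Let $\Gamma_a$ be the Lorentz factor of fluid $a$ relative to the slices, and let $2\sigma^2$ be the squared norm of the trace-free extrinsic curvature. Set

$$U=\sum_a(\rho_a+p_a)(\Gamma_a^2-1),\qquad\mu=4\pi G(\rho+3p),$$

$$\psi=8\pi GU+2\sigma^2,\qquad\mathcal E=\tfrac13K^2-\Lambda .$$

Observers normal to the slices measure energy density $\rho+U$ and spatial stress trace $3p+U$. We write $V(t)$ for the volume of a slice, $\Delta$ and $\nabla$ for its Laplacian and gradient, and a dot for $\partial_t$. Then $8\pi GS=\int V\,\overline{(\Lambda-\mu)N}\,dt$.

**Proof of Theorem 2.** The Hamiltonian constraint is

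$$\mathcal E=8\pi G(\rho+U)+\sigma^2-\tfrac12\,{}^{(3)}R .$$

Averaging it and using assumptions 3 and 4, we find

$$\mathcal E\ge\frac{2\bar\mu}{\gamma^2}+\frac{\bar\psi}2>0. \tag{C1}$$

The trace of the evolution equation is $\dot K=\Delta N-(\mathcal E+\mu+\psi)N$. Its average shows that $\dot K<0$. We may therefore relabel time so that $\dot K=-3\mathcal E$, which gives

$$\Delta N=(\mathcal E+\mu+\psi)N-3\mathcal E. \tag{C2}$$

Multiply Eq. C2 by $2-N$ and average. By assumption 2, the left side becomes $\overline{|\nabla N|^2}\ge0$. Hence

$$0\le\overline{(\mathcal E+\mu+\psi)\,N(2-N)}-6\mathcal E+3\mathcal E\bar N .$$

For the terms in $\mathcal E$ and $\psi$, use $N(2-N)\le1$. For the term in $\mu$, use

$$N(2-N)\le\frac4{\gamma^2}-\alpha N,\qquad\alpha\equiv\frac4\gamma-2>0,$$

which is a rearrangement of $(N-2/\gamma)^2\ge0$. Together with Eq. C1, this gives

$$\alpha\,\overline{\mu N}\le3\mathcal E(\bar N-1). \tag{C3}$$

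Now define $P=KV$, $Q=V\sqrt{3\mathcal E}$ and $q=3\mathcal EV(\bar N-1)$. Equation C3 gives $q\ge0$. From $\dot V=KV\bar N$ and $\dot{\mathcal E}=-2K\mathcal E$, we obtain

$$\dot P=q+3\Lambda V\bar N,\qquad\dot Q=\frac{K}{\sqrt{3\mathcal E}}\,q\ge q. \tag{C4}$$

Let $\beta=\alpha/(\alpha+3)=(4-2\gamma)/(4+\gamma)$, so that $(1-\beta)\alpha=3\beta$. Equations C3 and C4 give

$$\frac{d}{dt}(Q-\beta P)\ge3\beta\,V\,\overline{(\mu-\Lambda)N}. \tag{C5}$$

Suppose that $Q<\beta P$ on every slice. Then $\mathcal E<\Lambda\alpha^2/(6\alpha+9)<\Lambda\alpha/3$. Equation C3 would give $\overline{\mu N}<\Lambda\bar N$ throughout, and hence $S>0$.

So $Q\ge\beta P$ on some slice. The ratio $Q/P=\sqrt{1-\Omega_\Lambda}$ decreases with time, so the same holds on all earlier slices.

Integrate Eq. C5 from such a slice to $t_2$, and let the starting time tend to $t_1$. The integral of the right side tends to $-24\pi G\beta S=0$. Therefore $Q\ge\beta P$ at $t_2$, which is Eq. 11. Q.E.D.

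To see that $w<1$ is necessary when $\kappa=0$, take flat FLRW with $p=\rho$. With $\eta=3H_\Lambda\times(\text{age})$, the action is proportional to

$$\int_{\eta_1}^{\eta_2}\left(\sinh\eta-\frac2{\sinh\eta}\right)d\eta .$$

This tends to $-\infty$ as $\eta_1\to0$. For any large $\eta_2$ it therefore vanishes for some $\eta_1$, and $\Omega_\Lambda=\tanh^2\eta_2$ can be arbitrarily close to one.

**Proof of Corollary II.** The equation $\dot K=3\Lambda-K^2$ gives $K=3H_\Lambda\coth(3H_\Lambda t)$, with the origin of time chosen so that $t_1\ge0$. Put $z=3H_\Lambda t_2$. Then $\Omega_\Lambda=\tanh^2z$ on the final slice.

Multiplying Eq. C2 by $\max(N-3,0)$ and integrating shows that $N\le3$. The rest mass on a slice is the integral of $\sum_a\rho_a\Gamma_a\ge\rho$. Hence

$$\int_M\rho\,dM\le3m(t_2-t_1)\le\frac{mz}{H_\Lambda}.$$

Next, $P-Q=3H_\Lambda V\tanh(3H_\Lambda t/2)$ tends to zero at the initial time. Equation C4 gives $\dot P-\dot Q\le3\Lambda V\bar N$, so

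$$\int_M dM\ge\frac{V(t_2)}{3H_\Lambda}\tanh\frac z2 .$$

With $S=0$, these two inequalities give $X\le\frac32z\coth(z/2)$.

Finally, $\rho+U=\sum_a\rho_a\Gamma_a^2\ge\sum_a\rho_a\Gamma_a$. The averaged Hamiltonian constraint therefore gives $\Lambda/\sinh^2z=\mathcal E\ge8\pi Gm/V$ on the final slice. Combining the results,

$$\sinh^2z\le X\le\tfrac32\,z\coth\tfrac z2 .$$

This requires $\sinh z\,(\cosh z-1)/z\le3/2$. The left side is increasing and exceeds $1.501$ at $z=1.38$, so $z<1.38$. Since $z\coth(z/2)$ also increases, we conclude that $X<3.47$ and $\Omega_\Lambda<\tanh^2 1.38<0.78$. Q.E.D.
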